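\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}

\renewcommand{\baselinestretch}{1.3}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\I}{^{-1}}
\newcommand{\al}{\alpha}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}

\begin{document}

\title[Split spherical BN-pairs and commutators]{Ruling out split spherical BN-pairs by means of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Zariski-connected linear group without non-trivial unipotent elements has no non-trivial split spherical $BN$-pair, and that in any Zariski-connected linear group a virtually trivial split $BN$-pair is trivial. These statements contain the three main theorems of Abramenko and Zaremsky on the subject. The proofs use only triangularization of commuting matrices and the characteristic polynomial of a commutator. Adding a dimension count, we also obtain a short proof of Prasad's theorem confirming the conjecture of Caprace and Marquis on anisotropic reductive groups.
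\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We give short proofs of several results surrounding the following conjecture of Caprace and Marquis \cite{CM}, which is now a theorem of Prasad \cite{Pra}.

\begin{conjecture}\label{conj}
If $G$ is a $k$-anisotropic reductive group over a field $k$, then $G(k)$ has no split spherical $BN$-pair other than the trivial ones.
\end{conjecture}

Reductive groups are understood to be connected. Given a $BN$-pair $(B,N)$ of a group $H$, we write $T:=B\cap N$ and $W:=N/T$, and we let $S$ be the distinguished generating set of $W$. The pair is \emph{spherical} if $W$ is finite, \emph{virtually trivial} if $[H:B]<\infty$, and \emph{trivial} if $B=H$. It is \emph{split} if $T=\bigcap_{w\in W}wBw\I$ and $B=U\rtimes T$ for a nilpotent group $U$. Of the theory of $BN$-pairs \cite[Chapter~6]{AB} we need only the Bruhat decomposition $H=\bigcup_{w\in W}BwB$ and the axiom that $sBs\I\not\leq B$ for $s\in S$. The conjecture asks for a converse to the theorem of Borel and Tits \cite{BT} that provides a non-trivial split spherical $BN$-pair in $G(k)$ whenever $G$ has a proper parabolic $k$-subgroup.

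Abramenko and Zaremsky \cite{AZ} approached the conjecture through three theorems about a Zariski-dense subgroup $H$ of a reductive group. They showed that a split $BN$-pair of $H$ is trivial in each of the following cases: it is virtually trivial \cite[Theorem~1.1]{AZ}; it is spherical without rank~1 factors and $H$ has no non-trivial unipotent elements \cite[Theorem~1.2]{AZ}; it is spherical and all elements of $H$ are semisimple \cite[Theorem~1.3]{AZ}. Our main results are the next two theorems.

\begin{theorem}\label{v_triv_thm}
Let $H$ be a Zariski-dense subgroup of a connected linear algebraic group $G$ over an algebraically closed field. If a split $BN$-pair of $H$ is virtually trivial, then it is trivial.
\end{theorem}

\begin{theorem}\label{no_unip_thm}
Let $H$ be a Zariski-dense subgroup of a connected linear algebraic group $G$ over an algebraically closed field. If the identity is the only unipotent element of $H$, then every split spherical $BN$-pair of $H$ is trivial.
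\end{theorem}

Theorem~\ref{v_triv_thm} contains the first theorem of \cite{AZ}. Theorem~\ref{no_unip_thm} contains the second and the third, since only the identity is both semisimple and unipotent. Note that $G$ need not be reductive and that the rank is unrestricted. The key lemma behind Theorem~\ref{no_unip_thm} also leads quickly to Conjecture~\ref{conj} itself, in the following form.

\begin{theorem}[cf.\ {\cite[Theorem~A]{Pra}}]\label{aniso_thm}
Let $G$ be a reductive $k$-group with no proper parabolic $k$-subgroup, and let $H\leq G(k)$ be Zariski-dense in $G$. Then every split spherical $BN$-pair of $H$ is trivial.
\end{theorem}

Theorems~\ref{v_triv_thm} and \ref{no_unip_thm} are proved in Sections~\ref{sec:v_triv} and \ref{sec:no_unip}, with no use of buildings or of the structure theory of algebraic groups. Section~\ref{sec:aniso}, which is not needed for those two theorems, proves Theorem~\ref{aniso_thm} from standard facts in \cite{Bor}. Applications and examples are collected in Section~\ref{sec:conclusions}.

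Let us compare this with the earlier proofs. In \cite{AZ} the unipotent-free case goes through the Moufang property and the classification of Moufang polygons, and the semisimple case through a separate estimate for double cosets of nilpotent subgroups. Prasad treats the wider class of quasi-reductive groups, and also classifies $BN$-pairs in the isotropic case, which we do not attempt. His argument draws on two theorems that exclude dense double cosets, one for reductive subgroups \cite[Proposition~1.6]{Bru} and one for centralizers of unipotent elements \cite[Chapter~1, Corollary~8]{LS}, and on the theory of wound unipotent groups; see \cite[Propositions~1 and 5]{Pra}. None of these results is used here. We do borrow an idea from Guralnick, Malle and Tiep \cite{GMT}, who control double cosets of centralizers through the semisimple parts of elements in a product of conjugacy classes; see also \cite[Section~8]{GM}. Lemma~\ref{key_lemma} is an elementary version of that idea. The point of the present proof is that, applied directly to the center of $U$, it settles the unipotent-free case at once.

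\section{Virtually trivial split BN-pairs}\label{sec:v_triv}

In this section we prove Theorem~\ref{v_triv_thm}. We begin with two observations that will be used throughout. Both occur within the proof of \cite[Lemma~2.1]{AZ}.

\begin{lemma}\label{bn_lemma}
Let $(B=U\rtimes T,N)$ be a split $BN$-pair of a group $H$, and set $Q:=\bigcap_{h\in H}hBh\I$.
\begin{enumerate}
\item We have $U\cap Q=\{1\}$, and in particular $U\cap Z(H)=\{1\}$.
\item If $U\leq Z(H)$, then $B=H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $B\cap Z(H)\leq Q\leq\bigcap_{w\in W}wBw\I=T$ and $U\cap T=\{1\}$. In (2), the group $N$ normalizes both $U$ and $T$, hence $B$. The axiom $sBs\I\not\leq B$ then forces $S=\emptyset$, so $W$ is trivial and $H=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{v_triv_thm}]
If $B$ has finite index in $H$, then so does $Q$. Finitely many cosets of the Zariski closure $\overline{Q}$ therefore cover $G$, and $\overline{Q}=G$ because $G$ is connected. The groups $U$ and $Q$ are normal in $B$ and meet trivially by Lemma~\ref{bn_lemma}(1), so they commute. Hence $U$ centralizes $\overline{Q}=G$, and Lemma~\ref{bn_lemma}(2) gives $B=H$.
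\end{proof}

\section{Unipotent-free groups and split spherical BN-pairs of arbitrary rank}\label{sec:no_unip}

In this section we prove Theorem~\ref{no_unip_thm}. Throughout, $G\leq\GL_n(K)$ is a connected linear algebraic group over an algebraically closed field $K$, and $[a,g]:=aga\I g\I$.

\begin{lemma}\label{key_lemma}
Let $B\leq H\leq G$, with $H$ Zariski-dense in $G$ and $|B\backslash H/B|<\infty$. If $a\in G$ has only finitely many $B$-conjugates, then $[a,g]$ is unipotent for all $g\in G$.
\end{lemma}
\begin{proof}
Let $f(g)\in K[X]$ be the characteristic polynomial of $[a,g]$. Its coefficients are regular functions of $g\in G$, so the fibers of $f$ are closed. Write $H=Bh_1B\cup\dots\cup Bh_mB$. For $h=bh_ic$ with $b,c\in B$ we have
$$b\I[a,h]b=(b\I ab)\,h_i\,(cac\I)\I\,h_i\I,$$
and there are only finitely many possibilities for the right-hand side. Thus finitely many fibers of $f$ cover $H$, and by density they cover $G$. Since $G$ is connected, $f$ is constant, with value $f(1)=(X-1)^n$.
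\end{proof}

\begin{proof}[Proof of Theorem~\ref{no_unip_thm}]
Let $(B=U\rtimes T,N)$ be a split spherical $BN$-pair of $H$, and set $A:=Z(U)$, an abelian normal subgroup of $B$. After a change of basis, $A$ consists of upper triangular matrices. The homomorphism $A\to(K^\times)^n$ recording the diagonal entries is injective, because its kernel consists of unipotent elements of $H$.

Fix $a\in A$. Every $B$-conjugate of $a$ lies in $A$ and has the same eigenvalues as $a$, so its diagonal is a permutation of the diagonal of $a$. Hence $a$ has at most $n!$ conjugates under $B$. Also $|B\backslash H/B|\leq|W|<\infty$. By Lemma~\ref{key_lemma}, for each $h\in H$ the element $[a,h]$ of $H$ is unipotent, and therefore trivial. So $a\in U\cap Z(H)$, and $a=1$ by Lemma~\ref{bn_lemma}(1).

The nilpotent group $U$ thus has trivial center, so $U=\{1\}$. By Lemma~\ref{bn_lemma}(2), $B=H$.
\end{proof}

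\section{Anisotropic groups in general}\label{sec:aniso}

In this section we prove Theorem~\ref{aniso_thm}. Over an imperfect field an anisotropic group may have non-trivial unipotent rational points, so a further argument is required. We show that the closure of $B$ is always parabolic. The basic facts about Borel subgroups and roots that we use without citation are in Sections~11, 13 and 14 of \cite{Bor}. We write $R_u(L)$ for the unipotent radical of $L$, and $L_s$ and $L_u$ for its sets of semisimple and unipotent elements.

\begin{lemma}\label{dim_lemma}
Let $P$ be a closed connected subgroup of a reductive group $G$ over an algebraically closed field. If $\dim P+\dim R_u(P)\geq\dim G$, then $P$ is parabolic.
\end{lemma}
\begin{proof}
Let $L$ be any connected linear algebraic group, with Borel subgroup $L^+$. Suppose that $\dim R_u(L)=d$ and that $L/R_u(L)$ has rank $r$ and $2m$ roots. Then $L$, $L^+$ and $L^+_u$ have dimensions $d+r+2m$, $d+r+m$ and $d+m$, whence
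$$\dim L+\dim R_u(L)=\dim L^++\dim L^+_u.$$
Choose Borel subgroups $P^+$ of $P$ and $G^+$ of $G$ with $P^+\leq G^+$, so that $P^+_u\leq G^+_u$. Applying the formula to $P$ and to $G$ turns the hypothesis into
$$\dim P^++\dim P^+_u\geq\dim G^++\dim G^+_u.$$
This forces $\dim P^+=\dim G^+$, so $P$ contains $G^+$.
\end{proof}

The next result should be compared with the first assertion of \cite[Theorem~B]{Pra}. The first step of its proof, that the torus $M_s$ is central, is the reductive case of \cite[Proposition~1(i)]{Pra}. Here we obtain it from Lemma~\ref{key_lemma}.

\begin{proposition}\label{parabolic_prop}
Let $H$ be a Zariski-dense subgroup of a reductive group $G$ over an algebraically closed field. Let $B\leq H$, and let $U$ be a nilpotent normal subgroup of $B$ with $|U\backslash H/B|<\infty$. Then $\overline{B}$ is a parabolic subgroup of $G$.
\end{proposition}
\begin{proof}
Let $P$ and $M$ be the identity components of $\overline{B}$ and $\overline{U}$. Then $M\leq P$, and $M$ is nilpotent and normal in $\overline{B}$. By \cite[Theorem~10.6]{Bor}, $M$ is the direct product of the torus $M_s$ and the connected unipotent group $M_u$. Both factors are normal in $\overline{B}$, and in particular $M_u\leq R_u(P)$.

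We first show that $M_s$ is central in $G$. The centralizer of a torus has finite index in its normalizer \cite[Section~8.10]{Bor}, so each $a\in M_s$ has finitely many $B$-conjugates. By Lemma~\ref{key_lemma}, $[a,g]$ is unipotent for all $g\in G$. Let $T'$ be a maximal torus of $G$ containing $M_s$, let $\al$ be a root of $G$ with respect to $T'$, and let $g\in N_G(T')$ represent the reflection in $\al$. The unipotent element $[a,g]$ lies in $T'$, so it is trivial, and $\al(a)=\al(gag\I)=\al(a)\I$. Thus $\al(M_s)\subseteq\{\pm1\}$, and $\al(M_s)=\{1\}$ by connectedness. It follows that $M_s$ centralizes $T'$ and every root group, and these generate $G$.

Since $M$ and $P$ have finite index in $\overline{U}$ and $\overline{B}$, finitely many sets $MxP$ with $x\in G$ cover $H$. As $G$ is irreducible, one of them is dense in $G$. But $M_s$ is central in $G$ and contained in $P$, so $MxP=M_uxP$. Therefore
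$$\dim G\leq\dim M_u+\dim P\leq\dim R_u(P)+\dim P.$$
By Lemma~\ref{dim_lemma}, $P$ is parabolic, and hence so is $\overline{B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aniso_thm}]
Let $(B=U\rtimes T,N)$ be a split spherical $BN$-pair of $H$. Since $N$ normalizes $T$, we have $BwB=UTwB=UwB$ for all $w\in W$, so $|U\backslash H/B|<\infty$. By Proposition~\ref{parabolic_prop}, $\overline{B}$ is parabolic. Being the closure of a group of $k$-rational points, it is defined over $k$ \cite[Section~1.3]{Bor}. Hence $\overline{B}=G$, and $\overline{U}$ is normal in $G$.

The commutator group $[G,\overline{U}]$ is closed and connected because $G$ is connected \cite[Section~2.3]{Bor}. It lies in $\overline{U}$, so it is a connected nilpotent normal subgroup of the semisimple group $[G,G]$, and thus trivial. So $U$ is central in $H$, and $B=H$ by Lemma~\ref{bn_lemma}(2).
\end{proof}

\section{Applications, and some examples}\label{sec:conclusions}

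We now return to groups of rational points. Recall that a reductive group $G$ over an infinite field $k$ has $G(k)$ as a Zariski-dense subgroup \cite[Corollary~18.3]{Bor}. Theorem~\ref{no_unip_thm} therefore applies to $G(k)$ as soon as this group is unipotent-free. As observed in \cite{AZ}, that is so for $D^\times$ and $\SL_1(D)$ when $D$ is a finite dimensional central division algebra over $k$, because $D$ has no non-zero nilpotent elements. The separate treatment of these groups in \cite[Section~5]{AZ} is thus no longer needed. For arbitrary anisotropic groups we recover Prasad's result.

\begin{corollary}\label{conj_cor}
Conjecture~\ref{conj} holds over every field $k$.
\end{corollary}
\begin{proof}
A $k$-anisotropic reductive group has no proper parabolic $k$-subgroup \cite[Section~20]{Bor}. If $k$ is infinite, apply Theorem~\ref{aniso_thm} to $H=G(k)$. If $k$ is finite, then $G$ has a Borel subgroup defined over $k$ \cite[Proposition~16.6]{Bor}, which must be $G$ itself. So $G$ is a torus and Lemma~\ref{bn_lemma}(2) applies.
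\end{proof}

The proofs give slightly more than we have stated. Theorem~\ref{v_triv_thm} does not use the nilpotency of $U$. Theorem~\ref{no_unip_thm} holds for solvable $U$: if $U\neq\{1\}$, take for $A$ the last non-trivial term of the derived series. The proofs of Lemma~\ref{bn_lemma}(2) and Theorem~\ref{aniso_thm} need only that $B=UT$ with $U$ nilpotent and normal in $B$, so they cover the \emph{weakly-split} pairs of \cite{Pra}.

Finally, one example shows the role of the remaining hypotheses. For a field $F$ with at least three elements, let $H$ be the group of affine bijections of the line $F$. Let $B=U$ be the stabilizer of $0$, and let $N$ be generated by $x\mapsto1-x$. This is a non-trivial split spherical $BN$-pair with $T=\{1\}$. For $F$ algebraically closed, $H$ is a connected algebraic group and $B$ is a torus that is not parabolic. So in Theorem~\ref{no_unip_thm} it is not enough that $U$ be unipotent-free, and Proposition~\ref{parabolic_prop} needs $G$ to be reductive. For $|F|=3$, the group $H$ is the symmetric group on three letters, which embeds in $\GL_2(\mathbb{C})$ without non-trivial unipotent elements. So connectedness cannot be dropped from Theorem~\ref{v_triv_thm} or Theorem~\ref{no_unip_thm}.

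\renewcommand{\baselinestretch}{1}

\end{document}
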